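# Non-Trivial Translative Tiles of Every Multiplicity from Six On

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex body which tiles $\mathbb E^3$ by translations with multiplicity at most five is known to be a parallelohedron or a cylinder. This paper shows that five is the exact threshold and proves the following statement: *For every $n\ge3$ and every $k\ge6$ there is an $n$-dimensional convex polytope which is not a direct sum and whose least translative and least lattice tiling multiplicities both equal $k$. It can be chosen to project onto any prescribed indecomposable Dirichlet–Voronoi cell of dimension $n-2$.* In particular, the least multiplicities of the three-dimensional tiles which are neither parallelohedra nor cylinders are exactly $6,7,8,\ldots$.

**Contents**

1. Introduction
2. Basic known results
3. Definitions and lemmas
4. Proof of Theorem 1.3
5. Proofs of Theorems 1.1 and 1.2
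6. Three sixfold examples

## 1. Introduction

Let $K$ be a convex body and $X$ a discrete multiset in $\mathbb E^n$. If almost every point lies in exactly $k$ of the translates $K+\mathbf x$, $\mathbf x\in X$, then $K+X$ is a *$k$-fold translative tiling*. It is a *$k$-fold lattice tiling* when $X$ is a lattice. We write $\tau(K)$ and $\tau^*(K)$ for the least multiplicities of a translative tiling and of a lattice tiling by $K$, with the value $\infty$ if there is none. Clearly $\tau(K)\le\tau^*(K)$.

The bodies with $\tau^*(K)=1$ are the *parallelohedra*. Fedorov [2] listed them in dimensions two and three, and Venkov [14] and McMullen [13] proved that $\tau(K)=1$ implies $\tau^*(K)=1$. The basic examples are the *Dirichlet–Voronoi cells*
$$D=\{\mathbf y:\ |\mathbf y|\le|\mathbf y-\mathbf l|\ \text{ for all }\mathbf l\in L\}$$
of lattices $L$.

The study of higher multiplicities goes back to Furtwängler [3]. Bolle [1] determined the multiple lattice tilings of the plane, and Lev and Liu [11] gave a criterion for lattice tilings in all dimensions. Gravin, Robins and Shiryaev [5] proved that a multiple tile and its facets are centrally symmetric. The structure of the set $X$ was studied by Kolountzakis [10] and Liu [12] in the plane, and by Gravin, Kolountzakis, Robins and Shiryaev [4] in $\mathbb E^3$.

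Yang and Zong [15] asked how the numbers $\tau(K)$ and $\tau^*(K)$ are distributed. They showed that the values $2,3,4$ do not occur in the plane, and they determined the fivefold tiles there [16, 17]. Zong [18] studied the planar sixfold lattice tiles.

Han, Sriamorn, Yang and Zong [6, 7, 8] then treated $\mathbb E^3$. They found that, up to multiplicity five, every tile is a parallelohedron or a cylinder. In [8, Section 9] they call all other multiple tiles *non-trivial*, look for one of smallest multiplicity, and construct one of multiplicity ten. This left the threshold somewhere between six and ten.

Call an $n$-dimensional convex body *decomposable* if it is a Minkowski sum $K_1+K_2$ of convex sets of positive dimensions with $\dim K_1+\dim K_2=n$. Otherwise call it *indecomposable*. In $\mathbb E^3$ the decomposable bodies are the cylinders. This paper proves the following results.

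**Theorem 1.1.** *Let $n\ge3$ and $k\ge6$, and let $D$ be an indecomposable Dirichlet–Voronoi cell of dimension $n-2$. There is an indecomposable $n$-dimensional convex polytope $P$ which has $D$ as a projection and satisfies*
$$\tau(P)=\tau^*(P)=k.$$

Such a cell $D$ exists in every positive dimension; the cell of the root lattice $A_{n-2}$ is one.

**Theorem 1.2.** *The values of $\tau$ on the non-trivial multiple tiles in $\mathbb E^3$ are exactly $6,7,8,\ldots$. The finite values of $\tau$ on all convex bodies in $\mathbb E^2$, and also in $\mathbb E^3$, are exactly $1,5,6,7,\ldots$, and all these values occur in every higher dimension. The same statements hold for the finite values of $\tau^*$.*

Both theorems come from a criterion in which one summand is an arbitrary convex body. Write the points of $\mathbb E^n$ as $(x,z,\mathbf y)$ with $\mathbf y\in\mathbb E^{n-2}$. Call the $z$-direction *vertical*, and let $\mathbf e$ be the vertical unit vector. For an integer $w\ge4$ and a real number $\alpha$ with
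$$\frac1{w-2}<\alpha<\frac2{w-1},\tag{1.1}$$
let $H=H_{w,\alpha}$ be the hexagon $\sum_{j=1}^3[-\frac12\mathbf a_j,\frac12\mathbf a_j]$ in the $(x,z)$-plane, where
$$\mathbf a_1=(1,\alpha),\qquad \mathbf a_2=(w-3,\,1-\alpha),\qquad \mathbf a_3=(2,\alpha).$$

Let $Q$ be a convex body of the hyperplane $x=0$. A onefold tiling $Q+Y$ of this hyperplane is a *two-layer tiling* if, on almost every vertical line, the endpoints of the chords cut out by the tiles form exactly two cosets of $\mathbb Z\mathbf e$.

**Theorem 1.3.** *Suppose that $\alpha$ is irrational and that the vertical chords through the relative interior of $Q$ do not all have the same length. Then $\tau(H+Q)\ge w+2$. Equality holds if and only if $Q$ has a two-layer tiling.*

**Remark 1.1.** Theorem 1.1 shows that the description of low-multiplicity tiles as parallelohedra and products fails at multiplicity six in every dimension $n\ge3$. Indecomposable sixfold tiles need not even be zonotopes, as one sees by taking $n=6$ and the $24$-cell as $D$.

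**Remark 1.2.** The polygon $H_{4,\alpha}+[\mathbf o,\mathbf e]$ is an affine image of a fivefold octagon of Yang and Zong [17], and our construction replaces its vertical edge by the body $Q$. In $\mathbb E^3$ the resulting tiles are two-flat zonotopes in the sense of [4]. Lemma 3.2 starts from the cancellation of edges along a line, which is the idea of Bolle [1] and Kolountzakis [10].

**Remark 1.3.** We do not classify all sixfold tiles. Example 6.3 shows that Theorem 1.3 does not cover all of them, even in $\mathbb E^3$. Nor do we decide whether $\tau$ takes any of the values $2,3,4$ when $n\ge4$.

## 2. Basic known results

We use the following results. Only the first is needed for Theorems 1.1 and 1.3.

**Lemma 2.1 (Fedorov [2]).** *A centrally symmetric hexagon centered at the origin tiles the plane with the lattice generated by the doubled midpoints of its edges.*

**Lemma 2.2 (Yang and Zong [16]).** *A two-dimensional convex body with $\tau\le4$ is a parallelogram or a centrally symmetric hexagon.*

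**Lemma 2.3 (Han, Sriamorn, Yang and Zong [6, 7, 8]).** *A three-dimensional convex body with $\tau\le4$ is a parallelohedron. One with $\tau=5$ is a cylinder.*

## 3. Definitions and lemmas

In this section we work in the $(x,z)$-plane. The numbers
$$\det(\mathbf a_2,\mathbf a_1)=(w-2)\alpha-1,\quad \det(\mathbf a_3,\mathbf a_1)=\alpha,\quad \det(\mathbf a_3,\mathbf a_2)=2-(w-1)\alpha\tag{3.1}$$
are positive by (1.1), so the slopes of $\mathbf a_1,\mathbf a_2,\mathbf a_3$ are decreasing. If $\alpha$ is irrational, the ratio of any two numbers in (3.1) is irrational. For the first and the third, this uses $w\ne3$.

The upper boundary $\Gamma$ of $H$ has the vertices
$$\mathbf v_0=-\tfrac12(\mathbf a_1+\mathbf a_2+\mathbf a_3),\qquad \mathbf v_j=\mathbf v_{j-1}+\mathbf a_j\quad(j=1,2,3).$$
It is the graph of a concave function $g$ on $[-w/2,w/2]$. Put $E_j=[\mathbf v_{j-1},\mathbf v_j]$ and $\mathbf t_j=\mathbf v_{j-1}+\mathbf v_j$. The lower edges of $H$ are $-E_j=E_j-\mathbf t_j$, and
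$$\mathbf t_1=(1-w,-1),\qquad \mathbf t_2=(-1,0),\qquad \mathbf t_3=(w-2,1).$$
The differences $\mathbf t_2-\mathbf t_1=(w-2,1)$ and $\mathbf t_3-\mathbf t_2=(w-1,1)$ generate $\mathbb Z^2$. By Lemma 2.1, $H+\mathbb Z^2$ is a tiling.

**Definition 3.1.** A *stretched family* is a locally finite family of polygons $H+I_i$, where the $I_i$ are vertical segments of positive, uniformly bounded lengths. Repetitions are allowed. We denote by $A(\mathbf p)$ the number of segments with upper endpoint $\mathbf p$, and by $B(\mathbf p)$ the number with lower endpoint $\mathbf p$.

**Definition 3.2.** A stretched family is *matched* if $A=B$ and this function is $\mathbb Z^2$-periodic. In that case $N$ denotes the sum of $A$ over a fundamental domain of $\mathbb Z^2$.

In a matched family, as many segments start at any point as end there. Hence the segments lying on a vertical line $x=x_0$ cover almost all of that line a constant number $s(x_0)$ of times. We have $s(x_0)\ge1$ whenever the line contains a segment. The set of such $x_0$ is a finite union of cosets of $\mathbb Z$.

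**Lemma 3.1.** *In a matched family, almost every point $(x,z)$ is covered exactly*
$$N+\sum_{|x_0-x|<w/2}s(x_0)\tag{3.2}$$
*times.*

**Proof.** Let $\mathbf b_i$ be the lower endpoint of $I_i$ and $x_i$ its first coordinate. Then $H+I_i$ is the union of $H+\mathbf b_i$ and $\Gamma+I_i$, and these two sets have disjoint interiors.

The points $\mathbf b_i$ form $N$ cosets of $\mathbb Z^2$, counted with multiplicity. So the hexagons $H+\mathbf b_i$ cover the plane $N$ times.

A point $(x,z)$ lies in $\Gamma+I_i$ exactly when $|x-x_i|\le w/2$ and $(x_i,\,z-g(x-x_i))\in I_i$. Summing over the segments on each vertical line gives the second term of (3.2). $\square$

The next lemma supplies all our lower bounds. It assumes no periodicity, and the segments may have different lengths.

**Lemma 3.2.** *Let $\alpha$ be irrational. If a stretched family covers almost every point exactly $k$ times, for some positive integer $k$, then it is matched.*

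**Proof.** The polygons have bounded diameters, each has area at least that of $H$, and the multiplicity is finite. Hence the sums of $A$ and $B$ over unit discs are uniformly bounded.

**Step 1.** Fix $j\in\{1,2,3\}$ and put
$$r_j(\mathbf q)=A(\mathbf q)-B(\mathbf q+\mathbf t_j).$$
Consider a line parallel to $\mathbf a_j$. Outside a discrete set, its points are not vertices of the polygons and lie on no edge of another direction. The multiplicity does not change when the line is crossed at such a point. So the point lies on equally many upper and lower edges. In other words,
$$\sum_{\mathbf q}r_j(\mathbf q)\,\mathbf 1_{E_j+\mathbf q}=0\tag{3.3}$$
almost everywhere on every line parallel to $\mathbf a_j$.

The jump of the left side of (3.3) at a point $\mathbf p$ of the line must vanish. Thus
$$r_j(\mathbf p-\mathbf v_{j-1})=r_j(\mathbf p-\mathbf v_j)\quad\text{for all }\mathbf p.\tag{3.4}$$
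In particular, $r_j$ has the period $\mathbf a_j$. Writing out (3.4) for $j=1,2,3$ also shows that
$$A(\mathbf p-\mathbf v_l)+B(\mathbf p+\mathbf v_l)\quad\text{does not depend on } l\in\{0,1,2,3\}.\tag{3.5}$$

**Step 2.** Fix $j$ again, and label the lines parallel to $\mathbf a_j$ by the value $h=\det(\mathbf a_j,\mathbf q)$. Only countably many of them meet the supports of $A$ and $B$. By a diagonal argument there is a sequence $R_i\to\infty$ such that
$$\mu(h)=\lim_{i\to\infty}\frac1{R_i}\sum_{\substack{\det(\mathbf a_j,\mathbf q)=h\\ |\mathbf q|\le R_i}}A(\mathbf q)$$
exists for every $h$, and so does the corresponding limit $\nu(h)$ for $B$.

The part of a strip of fixed width inside a disc of radius $R\ge1$ is covered by $O(R)$ unit discs. Hence there is a constant $C$ with
$$\sum_{h\in J}\mu(h)\le C\tag{3.6}$$
for every interval $J$ of length one. Moving the center of the disc changes the sum on a fixed line by $O(1)$ and does not affect the limits.

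Put $h_l=\det(\mathbf a_j,\mathbf v_l)$. Then $h_{j-1}=h_j$ and $\det(\mathbf a_j,\mathbf t_j)=2h_j$. Integrating (3.3) over long pieces of a line gives
$$\mu(h)=\nu(h+2h_j).\tag{3.7}$$
Averaging (3.5) along a line shows that $\mu(h-h_l)+\nu(h+h_l)$ does not depend on $l$. Substitute (3.7), compare with the case $l=j$, and write $b_l=h_l-h_j$. We obtain
$$\mu(t-b_l)+\mu(t+b_l)=2\mu(t)\qquad(t\in\mathbb R,\ \ l=0,1,2,3).$$

For fixed $t$, the sequence $m\mapsto\mu(t+mb_l)$, $m\in\mathbb Z$, is therefore an arithmetic progression. It is bounded by (3.6), so it is constant. Thus every $b_l$ is a period of $\mu$, and so is every difference
$$b_l-b_{l-1}=\det(\mathbf a_j,\mathbf a_l).$$

By (3.1), two of these periods have an irrational ratio. Hence the periods of $\mu$ are dense in $\mathbb R$. Now (3.6) forces $\mu=0$, and (3.7) gives $\nu=0$.

**Step 3.** Suppose that $r_j(\mathbf q)\ne0$ for some $\mathbf q$. Since $r_j$ has the period $\mathbf a_j$, either $A\ge1$ on all of $\mathbf q+\mathbb Z\mathbf a_j$, or $B\ge1$ on all of $\mathbf q+\mathbf t_j+\mathbb Z\mathbf a_j$. Both alternatives contradict Step 2. Therefore
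$$A(\mathbf q)=B(\mathbf q+\mathbf t_j)\qquad(j=1,2,3).$$
It follows that $B$ is periodic under the differences of the $\mathbf t_j$, which generate $\mathbb Z^2$. Since $\mathbf t_1\in\mathbb Z^2$, we also get $A=B$. $\square$

**Lemma 3.3.** *Under the hypotheses of Lemma 3.2, the following statements hold.*

1. *We have $k\ge w+1$.*
2. *If the length of some segment is not an integer, then $k\ge w+2$. If moreover $k=w+2$, then $N=2$, the segments lie on the lines $x\in x_0+\mathbb Z$ for a single $x_0$, each of these lines is covered once, and all lengths are less than $1$.*
3. *If all segments have length $1$, then $k=(w+1)N$.*
4. *If all segments have the same length, then this length is rational.*

**Proof.** The family is matched by Lemma 3.2, and $N\ge1$. Almost every interval of length $w$ contains exactly $w$ points of any given coset of $\mathbb Z$. So each coset of $\mathbb Z$ whose lines carry segments contributes at least $w$ to the sum in (3.2). This proves (1).

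If $N=1$, all endpoints lie in one coset of $\mathbb Z^2$, and all lengths are integers. Under the hypothesis of (2) we therefore have $N\ge2$ and $k\ge w+2$. Equality forces $N=2$ and makes the sum in (3.2) equal to $w$. Hence only one coset of $\mathbb Z$ occurs, and $s=1$ on it. Each of its lines is then tiled by segments, with two division points per unit length and period one. So all lengths are less than $1$.

Under the hypothesis of (3), $s(x_0)$ is the sum of $B$ over one period of the line $x=x_0$. The sum in (3.2) is then $wN$.

Finally, if all lengths equal $\ell$, then $B(\mathbf p)=A(\mathbf p+\ell\mathbf e)=B(\mathbf p+\ell\mathbf e)$. The support of $B$ is discrete and has both $\mathbf e$ and $\ell\mathbf e$ as periods. So $\ell$ is rational. $\square$

## 4. Proof of Theorem 1.3

Let $P=H+Q$, and let $\overline Q$ be the projection of $Q$ to the $\mathbf y$-space. For $\mathbf y\in\operatorname{int}\overline Q$, let $I(\mathbf y)$ be the vertical chord of $Q$ over $\mathbf y$ and $\ell(\mathbf y)$ its length. The function $\ell$ is positive, bounded and continuous, and the section of $P$ over $\mathbf y$ is $H+I(\mathbf y)$.

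For any discrete multiset $X$ and almost every $\mathbf y$, the sections of the translates $P+X$ over $\mathbf y$ thus form a stretched family. We call it the *slice* at $\mathbf y$. By Fubini's theorem, $P+X$ is a $k$-fold tiling if and only if almost every slice covers the plane $k$ times almost everywhere.

**Lemma 4.1.** *Let $\alpha$ satisfy (1.1); it may be rational. If $Q+Y$ is a two-layer tiling and $X=Y+\mathbb Z(1,0,\mathbf o)$, then $P+X$ is a $(w+2)$-fold tiling. If $Y$ is a lattice, so is $X$.*

**Proof.** In almost every slice, all lines $x\in\mathbb Z$ carry the same pattern of segments. This pattern covers the line once, and its endpoints form two cosets of $\mathbb Z\mathbf e$. So the slice is matched, with $N=2$, with $s=1$ on $\mathbb Z$ and with $s=0$ elsewhere. Lemma 3.1 gives the multiplicity $w+2$. $\square$

**Proof of Theorem 1.3.** Let $P+X$ be a $k$-fold tiling. Since $\ell$ is continuous and not constant, it takes non-integer values on a nonempty open set. Hence the slices containing a segment of non-integer length form a set of positive measure. Lemma 3.3(2) gives $k\ge w+2$. Lemma 4.1 gives equality when $Q$ has a two-layer tiling.

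Conversely, suppose that $k=w+2$. By Lemma 3.3(2) and continuity, $\ell$ takes no non-integer value greater than $1$. Its range is an interval with more than one point, so $\ell\le1$.

If all lengths in a slice were equal to $1$, Lemma 3.3(3) would show that $w+1$ divides $w+2$. Therefore almost every slice contains a segment of non-integer length and has the form described in Lemma 3.3(2).

Let $Y$ be obtained from those points of $X$ with $0\le x<1$ by replacing their $x$-coordinate by $0$. In almost every slice, exactly one line $x=x_0$ with $0\le x_0<1$ carries segments. These segments cover that line once, and their endpoints form two cosets of $\mathbb Z\mathbf e$. They are precisely the chords of the translates $Q+Y$ over $\mathbf y$, moved to that line. Hence $Q+Y$ is a two-layer tiling. $\square$

## 5. Proofs of Theorems 1.1 and 1.2

Let $D$ be the Dirichlet–Voronoi cell of a lattice $L$ in $\mathbb E^{n-2}$. Choose $\mathbf c\in\frac12L\setminus L$ and define
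$$\varphi(\mathbf y)=\operatorname{dist}(\mathbf y,L+\mathbf c)^2-\operatorname{dist}(\mathbf y,L)^2 .$$
This function is even and $L$-periodic, and $\varphi(\mathbf y+\mathbf c)=-\varphi(\mathbf y)$. It is not constant, since $\varphi(\mathbf o)>0>\varphi(\mathbf c)$. On $D$ we have
$$\varphi(\mathbf y)=\min_{\mathbf m\in L+\mathbf c}\bigl(|\mathbf m|^2-2\langle\mathbf m,\mathbf y\rangle\bigr).$$
Thus $\varphi$ is concave and piecewise affine on $D$, and none of its affine pieces is constant.

For $0<\varepsilon\le1/(4\max|\varphi|)$, put
$$f=\tfrac14+\varepsilon\varphi,\qquad Q=\{(0,z,\mathbf y):\ \mathbf y\in D,\ |z|\le f(\mathbf y)\}.\tag{5.1}$$
Then $Q$ is a convex polytope whose vertical chords have varying lengths. Moreover, $0<f<\frac12$ almost everywhere, and
$$f(\mathbf y)+f(\mathbf y+\mathbf c)=\tfrac12 .\tag{5.2}$$

**Lemma 5.1.** *The polytope $Q$ in (5.1) has a two-layer lattice tiling.*

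**Proof.** In the coordinates $(z,\mathbf y)$, let
$$Y=(\mathbb Z\times L)\ \cup\ \bigl((\mathbb Z+\tfrac12)\times(L+\mathbf c)\bigr).$$
This is a lattice, because $2\mathbf c\in L$.

Almost every $\mathbf y$ lies in exactly one cell of $D+L$ and in exactly one cell of $D+L+\mathbf c$. Write $f=f(\mathbf y)$. The first part of $Y$ cuts out the chords $[-f,f]+\mathbb Z$ on the vertical line over $\mathbf y$. By (5.2), the second part cuts out the chords $[f,1-f]+\mathbb Z$. Together they tile the line, and their endpoints form the two distinct cosets $\pm f+\mathbb Z$. $\square$

**Lemma 5.2.** *If $D$ is indecomposable and $Q$ is given by (5.1), then $P=H+Q$ is indecomposable.*

**Proof.** A polytope is decomposable exactly when its facet normals lie in the union of two complementary proper subspaces. We have
$$P=\{(x,z,\mathbf y):\ |x|\le w/2,\ \ \mathbf y\in D,\ \ -g(-x)-f(\mathbf y)\le z\le g(x)+f(\mathbf y)\}.$$
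So the facet normals of $P$ include the following vectors:

- the vector $(1,0,\mathbf o)$;
- the vectors $(0,0,\mathbf n)$, where $\mathbf n$ is a facet normal of $D$;
- the vectors $(-\sigma_j,1,-\mathbf g)$, where $\sigma_j$ is the slope of $\mathbf a_j$ and $\mathbf g$ is the gradient of an affine piece of $f$ on $D$.

Suppose that they all lie in $V_1\cup V_2$, where $V_1,V_2$ are complementary proper subspaces. The vectors of the second kind span the $\mathbf y$-space $W$. Since $D$ is indecomposable, they all lie in one of the two subspaces. Say $W\subseteq V_1$.

For fixed $\mathbf g$, the three vectors $(-\sigma_j,1,-\mathbf g)$ are pairwise independent and lie in one plane. Two of them belong to the same $V_i$, so the whole plane lies in that $V_i$. All these planes contain $(1,0,\mathbf o)$, so the index $i$ is the same for every $\mathbf g$.

The function $f$ is even and not constant on $D$, so it has at least two different gradients there. Their difference is a nonzero vector of $W\cap V_i$, which shows that $i=1$. But $W$ and one of these planes together span $\mathbb E^n$. This contradicts the assumption that $V_1$ is proper. $\square$

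**Proof of Theorem 1.1.** Take $w=k-2$, an irrational $\alpha$ satisfying (1.1), and $P=H_{w,\alpha}+Q$ with $Q$ given by (5.1). The projection of $P$ to the $\mathbf y$-space is $D$, and $P$ is indecomposable by Lemma 5.2. Lemmas 5.1 and 4.1 give $\tau^*(P)\le k$, while Theorem 1.3 gives $\tau(P)\ge k$. Hence $\tau(P)=\tau^*(P)=k$. $\square$

**Proof of Theorem 1.2.** By Lemma 2.3, every non-trivial multiple tile in $\mathbb E^3$ satisfies $\tau^*\ge\tau\ge6$. Theorem 1.1, with $D$ a segment, realizes every $k\ge6$ as the common value of $\tau$ and $\tau^*$ on a non-trivial tile.

Next, let $K=H_{w,\alpha}+[\mathbf o,\mathbf e]$ with $\alpha$ irrational. By Lemma 3.1, $K+\mathbb Z^2$ is a $(w+1)$-fold tiling, and Lemma 3.3(1) gives $\tau(K)\ge w+1$. Thus $\tau(K)=\tau^*(K)=w+1$.

The same holds for $K\times[0,1]^{n-2}$. Indeed, $\mathbb Z^n$ gives a $(w+1)$-fold tiling by it, and almost every slice of a $k$-fold tiling by it is a $k$-fold tiling by $K$. So all integers $k\ge5$ occur in every dimension $n\ge2$, and the cube gives the value $1$. For $n=2$ and $n=3$, Lemmas 2.2 and 2.3 exclude the values $2,3,4$ for both $\tau$ and $\tau^*$. $\square$

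## 6. Three sixfold examples

In this section $n=3$, $L=\mathbb Z$ and $\mathbf c=\frac12$. Then $D=[-\frac12,\frac12]$ and
$$f(y)=\tfrac14+\varepsilon\left(\tfrac14-|y|\right)\quad\text{on }D,\qquad 0<\varepsilon\le1 .$$
The polygon $Q$ is generated by the vectors $\mathbf b_\pm=(0,\pm\frac\varepsilon2,\frac12)$ and $\frac{1-\varepsilon}2\,\mathbf e$.

**Example 6.1.** Take $w=4$, $\alpha=\frac35$ and $\varepsilon=1$, and apply the linear map $(x,z,y)\mapsto(x,z-y,2y)$. We obtain the zonotope generated by
$$\left(1,\tfrac35,0\right),\quad \left(1,\tfrac25,0\right),\quad \left(2,\tfrac35,0\right),\quad (0,0,1),\quad (0,-1,1).$$
By Lemmas 5.1 and 4.1, it forms a sixfold tiling with the lattice $\mathbb Z^3$. It is not a cylinder, by Lemma 5.2. It is not a parallelohedron, since the belt of the edge direction $(0,0,1)$ has eight facets [13, 14]. By Lemma 2.3, it is a non-trivial tile of the smallest possible multiplicity. Like the tenfold example in [8], it has five generators.

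**Example 6.2.** A central step in [8], its Theorem 5.1, says that a fivefold tile in $\mathbb E^3$ projects along each of its edges to a planar fivefold tile. This has no analogue at multiplicity six.

Take $w=4$, and let $\alpha$ and $\varepsilon$ be irrational. Then $P=H+Q$ is a sixfold lattice tile. Its projection along $\mathbf b_+$ to the plane $y=0$ is the sum of $H$ and a vertical segment of length
$$\frac{1-\varepsilon}2+\varepsilon=\frac{1+\varepsilon}2 .$$
By Lemma 3.3(4), this octagon has no translative tiling of any multiplicity.

**Example 6.3.** Non-trivial sixfold tiles can also have belts of ten facets. Let $H'$ be the centrally symmetric octagon whose upper boundary has the vertices
$$(-2,0),\quad \left(-1,\tfrac34\right),\quad (0,1),\quad \left(1,\tfrac34\right),\quad (2,0).$$
It has area $5$ and width $4$. Its sum with a vertical segment of length $\frac14$ is one of Zong's sixfold decagons [18]. Put
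$$P'=H'+\{(0,z,y):\ y\in D,\ |z|\le\tfrac12f(y)\},$$
$$\Lambda=\{(x,z,y):\ (x,z)\in\mathbb Z^2,\ y\in\mathbb Z+\tfrac x2\}.$$

In almost every slice of $P'+\Lambda$, each point $(x,z)\in\mathbb Z^2$ is the center of one decagon. It is the sum of $H'$ and a vertical segment. By (5.2), the half-length of this segment is $h=\frac12f(y)$ when $x$ is even, and $\frac14-h$ when $x$ is odd.

Adding $\frac14\mathbf e$ to the doubled midpoints of the upper edges of $H'$ gives the vectors $(\pm3,1)$ and $(\pm1,2)$. Their first coordinates are odd. Hence each upper edge of a decagon coincides with a lower edge of the decagon shifted by the corresponding vector. Its right vertical edge coincides with the left vertical edge of the decagon shifted by $(4,0)$.

All edges thus cancel in pairs, and the multiplicity in the slice is constant. It equals the mean area of the decagons, which is
$$5+4\left(h+\tfrac14-h\right)=6 .$$

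So $P'+\Lambda$ is a sixfold lattice tiling. The proof of Lemma 5.2 applies unchanged and shows that $P'$ is not a cylinder. Each non-vertical edge direction of the second summand has a belt of ten facets, so $P'$ is not a parallelohedron. By Lemma 2.3, $\tau(P')=6$.
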